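\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\unit}{\mathbf{e}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\DeclareMathOperator{\extr}{extr}

\title[A lexicographic proof of the Doeblin--Dobrushin formula]{A lexicographic proof of the Doeblin--Dobrushin formula for Markov operators on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaubert and Qu expressed the contraction rate of a Markov operator on a cone as a supremum over pairs of disjoint extreme points of an abstract simplex. We give a short proof of their theorem, in its full generality, starting from the definitions. The simplex has a greatest and a least element in a lexicographic order. These two elements are automatically extreme and disjoint, and the formula follows by exchanging two suprema. No compactness argument and no duality theorem is used.
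\end{abstract}

\maketitle

\section{Introduction}
Let $A\in\R^{n\times n}$ be a row stochastic matrix. By a classical result of Doeblin and Dobrushin~\cite{Dob56}, the best Lipschitz constant in total variation of the map $\nu\mapsto\nu A$, acting on probability vectors, is
\begin{equation}\label{e-classical}
\frac12\max_{i\neq j}\sum_{s=1}^n|A_{is}-A_{js}|
=1-\min_{i\neq j}\sum_{s=1}^n\min(A_{is},A_{js}).
\end{equation}
The same number is the contraction rate of the consensus map $x\mapsto Ax$ in the seminorm $\max_i x_i-\min_i x_i$.

Gaubert and Qu~\cite{GQ15} carried these facts over to ordered spaces. Let $\cX$ be a real Banach space, let $\preceq$ be the order defined by a closed, pointed, normal convex cone $\cC$, and fix an interior point $\unit$ of $\cC$. A \emph{Markov operator} is a bounded linear map $T:\cX\to\cX$ with $T(\cC)\subset\cC$ and $T(\unit)=\unit$. The role of the seminorm above is played by \emph{Hopf's oscillation}
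\[
\|x\|_H=\omega(x/\unit):=\inf\{\beta-\alpha:\ \alpha\unit\preceq x\preceq\beta\unit\}.
\]
The purpose of this note is to give a simpler proof of their main theorem.

\begin{theo}[Doeblin--Dobrushin formula on cones, \cite{GQ15}]\label{th-main}
Every Markov operator $T:\cX\to\cX$ satisfies
\begin{align*}
\sup_{\substack{z\in\cX\\ \|z\|_H\neq0}}\frac{\|T(z)\|_H}{\|z\|_H}
&=\sup_{\substack{\nu,\pi\in\cP(\unit)\\ \nu\neq\pi}}
\frac{\|T^\star(\nu-\pi)\|_T^\star}{\|\nu-\pi\|_T^\star}\\
&=\frac12\sup_{\substack{\nu,\pi\in\extr\cP(\unit)\\ \nu\perp\pi}}
\|T^\star(\nu)-T^\star(\pi)\|_T^\star\\
&=1-\inf_{\substack{\nu,\pi\in\extr\cP(\unit)\\ \nu\perp\pi}}\ \inf_{x\in[0,\unit]}
\big(\pair{\pi}{T(x)}+\pair{\nu}{T(\unit-x)}\big).
\end{align*}
\end{theo}

Here $T^\star$ is the adjoint of $T$, $[x,y]=\{z: x\preceq z\preceq y\}$, and $\|\cdot\|_T^\star$ is the dual of \emph{Thompson's norm} $\|x\|_T=\inf\{\alpha>0:-\alpha\unit\preceq x\preceq\alpha\unit\}$. The dual space $\cX^\star$ is ordered by the cone of \emph{positive} forms, those that are nonnegative on $\cC$. The \emph{abstract simplex} is
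\[
\cP(\unit)=\{\mu\in\cX^\star:\ \mu\succeq0,\ \pair{\mu}{\unit}=1\},
\]
and $\extr\cP(\unit)$ is the set of its extreme points. As in~\cite{GQ15}, two elements $\nu,\pi$ of $\cP(\unit)$ are \emph{disjoint}, written $\nu\perp\pi$, if $(\nu+\pi)/2$ is the only $\mu\in\cP(\unit)$ with $\mu\succeq\nu/2$ and $\mu\succeq\pi/2$. In dimension one, all four terms of the theorem vanish (with $\sup\emptyset=0$), so all spaces will have dimension at least two.

Parts of Theorem~\ref{th-main} have other proofs. For quantum channels, the reduction to orthogonal pure states goes back to Ruskai~\cite{Rus94}. Versions of the second equality without disjointness are due to Reeb, Kastoryano and Wolf~\cite[Proposition~12]{RKW11} in finite dimension, and to Mukhamedov~\cite[Theorem~3.3]{Muk13} for ordered Banach spaces with a base, where the supremum runs over the whole base. Accardi and Souissi~\cite[Lemma~3.1]{AS26} give a short proof of the first equality for matrix algebras, using the Jordan decomposition. The only proof of the full statement that we know of is that of Gaubert and Qu. It identifies the dual unit ball of $\cX/\R\unit$ through the duality between order unit and base norm spaces, determines its extreme points, and then applies the Banach--Alaoglu and Krein--Milman theorems.

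We do not study this ball. Given a vector $y$, we write down a single pair $\nu,\pi$ with $\pair{\nu-\pi}{y}=\|y\|_H$, namely the greatest and least elements of $\cP(\unit)$ in a lexicographic order that compares the values at $y$ first. Since the same order is used for both, they are disjoint as well as extreme (Proposition~\ref{p-pair}). The theorem then follows from an exchange of suprema. The two proofs are compared in Remark~\ref{rem-compare}.

The ingredients are classical. The step that extends a positive form by one dimension is that of M.~Riesz~\cite{Rie23}. Extreme functionals and maximal extensions have long been obtained by algebraic means, see~\cite{Bon56,And70,LT83}, and it is well known that lexicographic maxima are extreme points, see for instance~\cite{ML97}. The exchange of suprema is the usual argument for stochastic matrices, and it also appears in~\cite{AS26}. What we add is the observation that opposite lexicographic extrema are disjoint, and that their construction can replace all the functional analysis in the proof.

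\section{Hopf's oscillation and the dual of Thompson's norm}\label{sec-pre}
Both quantities can be read on the order interval $[0,\unit]$. The cone $\cC$ contains a closed ball of some radius $r>0$ centered at $\unit$, so
\begin{equation}\label{e-unit}
-r^{-1}\|x\|\,\unit\preceq x\preceq r^{-1}\|x\|\,\unit\qquad\text{for all }x\in\cX.
\end{equation}
As $\cC$ is pointed, $\alpha\unit\preceq\beta\unit$ forces $\alpha\leq\beta$. Hence the numbers
\[
M(x):=\inf\{t\in\R:x\preceq t\unit\},\qquad m(x):=\sup\{t\in\R:t\unit\preceq x\}=-M(-x)
\]
are finite, and $\|x\|_H=M(x)-m(x)$. Clearly $\|\lambda x+t\unit\|_H=\lambda\|x\|_H$ for $\lambda\geq0$ and $t\in\R$, and $\|x\|_H\leq1$ for $x\in[0,\unit]$. Normality of $\cC$ serves only to make $[0,\unit]$ bounded, so that the suprema below are finite.

\begin{lemma}\label{l-interval}
Every $z\in\cX$ can be written
\begin{equation}\label{e-rescale}
z=m(z)\unit+\|z\|_H\,x\qquad\text{with }x\in[0,\unit].
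\end{equation}
If $\mu\in\cX^\star$ and $\pair{\mu}{\unit}=0$, then
\begin{equation}\label{e-dual}
\tfrac12\|\mu\|_T^\star=\sup_{x\in[0,\unit]}\pair{\mu}{x},
\qquad\text{and}\qquad
\pair{\mu}{z}\leq\tfrac12\|\mu\|_T^\star\|z\|_H\quad\text{for all }z\in\cX.
\end{equation}
\end{lemma}
\begin{proof}
Since $\cC$ is closed, $0\preceq z-m(z)\unit\preceq\|z\|_H\unit$. If $\|z\|_H>0$, divide by it to get~\eqref{e-rescale}. Otherwise $z=m(z)\unit$ and any $x$ will do. Again by closedness, the unit ball of $\|\cdot\|_T$ is $[-\unit,\unit]=\{2x-\unit:x\in[0,\unit]\}$, which gives the equality in~\eqref{e-dual}. The inequality follows by applying $\mu$ to~\eqref{e-rescale}.
\end{proof}

\section{Lexicographic extrema of the abstract simplex}\label{sec-lex}
Fix $y\in\cX\setminus\R\unit$. Complete $b_0=\unit$ and $b_1=y$ to an algebraic basis $(b_i)$ of $\cX$, indexed by a well-ordered set whose first two elements are $0$ and $1$. For linear forms $\mu,\mu'$, write $\mu\lex\mu'$ if $\mu=\mu'$, or if $\pair{\mu}{b_i}<\pair{\mu'}{b_i}$ at the first index $i$ at which these values differ. This is a total order, and it is preserved when the same form is added to both sides.

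\begin{lemma}\label{l-lex}
The simplex $\cP(\unit)$ has a greatest element $\nu$ and a least element $\pi$ for $\lex$. They satisfy $\pair{\nu}{y}=M(y)$ and $\pair{\pi}{y}=m(y)$.
\end{lemma}
\begin{proof}
Let $V_i$ be the span of the $b_j$ with $j<i$. We define a linear form $\nu$ recursively by $\pair{\nu}{\unit}=1$ and
\begin{equation}\label{e-greedy}
\pair{\nu}{b_i}:=\inf\{\pair{\nu}{v}:\ v\in V_i,\ v\succeq b_i\}\qquad(i>0),
\end{equation}
checking at each step that it is finite and positive on $V_i+\R b_i$. This is clear for $i=0$. Let $i>0$. By the previous steps, $\nu$ is positive on $V_i=\bigcup_{j<i}(V_j+\R b_j)$. Thus, for $w,w'\in V_i$,
\[
w\preceq b_i\ \Longrightarrow\ \pair{\nu}{w}\leq\pair{\nu}{b_i},
\qquad\qquad
b_i\preceq w'\ \Longrightarrow\ \pair{\nu}{b_i}\leq\pair{\nu}{w'}.
\]
Indeed, $w$ lies below every $v$ in~\eqref{e-greedy}, and $w'$ is one of these $v$. Such $w$ and $w'$ exist by~\eqref{e-unit}, so $\pair{\nu}{b_i}$ is finite. A vector of $\cC\cap(V_i+\R b_i)$ outside $V_i$ is a positive multiple of some such $b_i-w$ or $w'-b_i$, so $\nu$ remains positive. This completes the recursion. The form $\nu$ is positive on $\cX$, hence continuous by~\eqref{e-unit}, and so $\nu\in\cP(\unit)$.

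Suppose that $\mu\in\cP(\unit)$ first differs from $\nu$ at $b_i$. Then $i>0$, and $\pair{\mu}{b_i}\leq\pair{\mu}{v}=\pair{\nu}{v}$ for every $v$ in~\eqref{e-greedy}. Hence $\pair{\mu}{b_i}\leq\pair{\nu}{b_i}$, and $\mu\lex\nu$. Since $V_1=\R\unit$, formula~\eqref{e-greedy} gives $\pair{\nu}{y}=M(y)$.

Replacing $b_i$ by $-b_i$ for all $i>0$ reverses the order on $\cP(\unit)$. The same construction then gives the least element $\pi$, with $\pair{\pi}{y}=-M(-y)=m(y)$.
\end{proof}

Let $\cD(\unit)$ be the set of pairs $(\nu,\pi)$ of extreme points of $\cP(\unit)$ such that $\nu\perp\pi$.

\begin{prop}\label{p-pair}
For every $y\in\cX$,
\[
\|y\|_H=\max_{(\nu,\pi)\in\cD(\unit)}\pair{\nu-\pi}{y}.
\]
\end{prop}
\begin{proof}
Every $\mu\in\cP(\unit)$ satisfies $m(y)\leq\pair{\mu}{y}\leq M(y)$, so no pair gives more than $\|y\|_H$. If $y\notin\R\unit$, the pair $(\nu,\pi)$ of Lemma~\ref{l-lex} gives exactly $\|y\|_H$. We check that it belongs to $\cD(\unit)$.

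Let $2\nu=\rho+\sigma$ with $\rho,\sigma\in\cP(\unit)$. Adding $\rho-\nu$ to $\sigma\lex\nu$ gives $\nu\lex\rho$, so $\rho=\nu=\sigma$. Thus $\nu$ is extreme, and so is $\pi$, by reversing the order.

Let $\mu\in\cP(\unit)$ satisfy $\mu\succeq\nu/2$ and $\mu\succeq\pi/2$. Then $2\mu-\nu$ and $2\mu-\pi$ belong to $\cP(\unit)$, so $\pi\lex2\mu-\nu$ and $2\mu-\pi\lex\nu$. That is,
\[
\nu+\pi\lex2\mu\lex\nu+\pi.
\]
Hence $\mu=(\nu+\pi)/2$, and $\nu\perp\pi$.

In particular $\cD(\unit)$ is nonempty. This settles the case $y\in\R\unit$, in which every pair gives $0=\|y\|_H$.
\end{proof}

\begin{example}\label{ex-square}
It would not be enough to choose an extreme maximizer and an extreme minimizer of $y$ independently. Let $\cX$ be the space of affine functions on the square $[0,1]^2$, ordered pointwise, with $\unit=1$. Evaluation identifies the square with $\cP(\unit)$. The first coordinate $y$ is maximal at the vertex $\nu=(1,0)$ and minimal at the vertex $\pi=(0,0)$. These vertices are not disjoint: the center $\mu$ differs from $(\nu+\pi)/2$, although $2\mu-\nu=(0,1)$ and $2\mu-\pi=(1,1)$ lie in $\cP(\unit)$. With the second coordinate as $b_2$, Lemma~\ref{l-lex} selects the opposite vertices $(1,1)$ and $(0,0)$.
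\end{example}

\section{The contraction rate in terms of disjoint extreme points}\label{sec-rate}
The remaining argument does not use the positivity of $T$, and it allows different domain and target spaces. We therefore prove the more general statement of~\cite[Section~5]{GQ15}. Let $(\cX_1,\cC_1,\unit_1)$ and $(\cX_2,\cC_2,\unit_2)$ satisfy the assumptions made on $(\cX,\cC,\unit)$. For a bounded linear map $T:\cX_1\to\cX_2$ with $T(\unit_1)\in\R\unit_2$, set
\[
\|T\|_H:=\sup_{\|z\|_H\neq0}\frac{\|T(z)\|_H}{\|z\|_H},
\qquad
\|T^\star\|_H^\star:=\sup_{\substack{\mu\in\cX_2^\star\setminus\{0\}\\ \pair{\mu}{\unit_2}=0}}
\frac{\|T^\star(\mu)\|_T^\star}{\|\mu\|_T^\star}.
\]
If $\mu$ vanishes at $\unit_2$, then $T^\star(\mu)$ vanishes at $\unit_1$, so~\eqref{e-dual} applies to both forms.

\begin{theo}\label{th-opnorm}
For every such map $T$,
\[
\|T\|_H
=\frac12\sup_{(\nu,\pi)\in\cD(\unit_2)}\|T^\star(\nu-\pi)\|_T^\star
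=\sup_{\substack{\nu,\pi\in\cP(\unit_2)\\ \nu\neq\pi}}
\frac{\|T^\star(\nu-\pi)\|_T^\star}{\|\nu-\pi\|_T^\star}
=\|T^\star\|_H^\star.
\]
\end{theo}
\begin{proof}
If $z$ and $x$ are related by~\eqref{e-rescale}, then $\|T(z)\|_H=\|z\|_H\|T(x)\|_H$. Since $\|\cdot\|_H\leq1$ on $[0,\unit_1]$, it follows that $\|T\|_H=\sup_{x\in[0,\unit_1]}\|T(x)\|_H$. Apply Proposition~\ref{p-pair} to $T(x)$, exchange the suprema, and use~\eqref{e-dual}:
\begin{equation}\label{e-swap}
\|T\|_H=\sup_{(\nu,\pi)\in\cD(\unit_2)}\ \sup_{x\in[0,\unit_1]}\pair{\nu-\pi}{T(x)}
=\frac12\sup_{(\nu,\pi)\in\cD(\unit_2)}\|T^\star(\nu-\pi)\|_T^\star.
\end{equation}
This is the first equality.

For $\nu,\pi\in\cP(\unit_2)$, the form $\nu-\pi$ is at most $1$ on $[0,\unit_2]$, so $\|\nu-\pi\|_T^\star\leq2$. Hence the second term of the statement is at most the third. The third is at most the fourth by definition. Finally, if $\pair{\mu}{\unit_2}=0$, then~\eqref{e-dual} gives
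\[
\|T^\star(\mu)\|_T^\star=2\sup_{x\in[0,\unit_1]}\pair{\mu}{T(x)}
\leq\|\mu\|_T^\star\sup_{x\in[0,\unit_1]}\|T(x)\|_H=\|\mu\|_T^\star\|T\|_H,
\]
so the fourth term is at most the first.
\end{proof}

\begin{rem}\label{rem-compare}
The proof in~\cite{GQ15} goes through the following results:
\begin{itemize}
\item the theorem of Ellis, that the dual unit ball of Thompson's norm is the convex hull of $\cP(\unit)\cup-\cP(\unit)$;
\item the description of the dual of a quotient space, and the equality of the norms of an operator and its adjoint;
\item a characterization of disjointness by uniqueness of decompositions, and from it a characterization of the extreme points of the dual unit ball of $\cX/\R\unit$;
\item the Banach--Alaoglu and Krein--Milman theorems, combined with weak-star lower semicontinuity.
\end{itemize}
None of these is used or reproved here. The only existence argument is the recursion~\eqref{e-greedy}. It is the textbook construction of a positive form, with the largest admissible value taken at each step, and in dimension $n$ it stops after $n-1$ steps. We keep three elementary computations from~\cite{GQ15}: the equality in~\eqref{e-dual}, the passage from $\mu$ to $2\mu-\nu$ and $2\mu-\pi$, and the rewriting in the next section. Our argument does not list the extreme points of the dual ball, a result of separate interest that is not part of Theorem~\ref{th-main}.
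\end{rem}

\section{Application to Markov operators}\label{sec-markov}
It remains to put the formula in Dobrushin's form.

\begin{proof}[Proof of Theorem~\ref{th-main}]
The first two equalities are contained in Theorem~\ref{th-opnorm}. Since $T(\unit)=\unit$, all $\nu,\pi\in\cP(\unit)$ and $x\in\cX$ satisfy
\[
\pair{\nu-\pi}{T(x)}=1-\big(\pair{\pi}{T(x)}+\pair{\nu}{T(\unit-x)}\big).
\]
Substituting this in~\eqref{e-swap} gives the last equality.
\end{proof}

\begin{example}
Let $\cX=\R^n$, $\cC=\R^n_+$, $\unit=(1,\dots,1)^\top$ and $T(x)=Ax$ with $A$ row stochastic. The set $\cD(\unit)$ consists of the pairs of Dirac masses at two distinct states $i,j$. For such a pair, the inner infimum in Theorem~\ref{th-main} is
\[
\min_{x\in[0,1]^n}\sum_{s=1}^n\big(A_{js}x_s+A_{is}(1-x_s)\big)=\sum_{s=1}^n\min(A_{is},A_{js}),
\]
in agreement with~\eqref{e-classical}.
\end{example}

\begin{rem}
The well-ordered basis of Section~\ref{sec-lex} comes from the axiom of choice, which no proof of Theorem~\ref{th-main} can avoid. Indeed, let $E$ be the completion of a nonzero real normed space, and take $\cX=\R\times E$, $\cC=\{(t,x):\|x\|\leq t\}$ and $\unit=(1,0)$. Then $\cP(\unit)$ is affinely isomorphic to the unit ball of $E^\star$, and the theorem applied to the identity map shows that this ball has an extreme point. Bell and Fremlin~\cite{BF72} proved that the existence of an extreme point in the dual unit ball of every real normed space implies the axiom of choice.
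\end{rem}

\end{document}
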